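\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathfrak P}
\newcommand{\SG}{\mathfrak S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\1}{\mathbf 1}
\newcommand{\Rad}{\mathbf{Rad}}

\title{The optimal constants in the generalized Pisier inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_p^n(X)$ be the best constant in the Hyt\"onen--Naor extension of Pisier's inequality to $n$-tuples of functions from $\{-1,1\}^n$ to a Banach space $X$. If $q$ is the infimum of the exponents for which the cotype constant of $X$ is at most $2$, and $p'=p/(p-1)$, we prove that
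$$
\min\Big\{\log n,\sqrt p+\sqrt{q\min\{q,p'\}}\Big\}\lesssim \PP_p^n(X)\lesssim\min\big\{\log n,\sqrt p+q\big\}.
$$
For all $n,p,q$, the left side is attained by $\ell_q$ and the right side by $\ell_{q'}(\ell_q)$. For interpolation spaces $[H,Y]_\theta$ with $H$ Hilbert, the optimal dimension-free bound is therefore of order $\sqrt p+1/(1-\theta)$. We also show that the constant in the two-variable form of the inequality is at most of the order of the square of the $K$-convexity constant, and that this is sharp. Over all Banach spaces the best constant is $\sum_{k=1}^n\frac1k-\log 2+O(n^{-1/2})$, while for Pisier's original inequality with fixed $p<\infty$ it is $(\frac12+o(1))\log n$.
\end{abstract}

\section{Introduction}

Let $(X,\|\cdot\|)$ be a nonzero Banach space, let $n\ge2$, and give $\Omega_n=\{-1,1\}^n$ its uniform probability measure. For $f:\Omega_n\to X$ put
$$
\partial_jf(\e)=\frac{f(\e)-f(\e_1,\ldots,-\e_j,\ldots,\e_n)}2,\qquad \Delta=\sum_{j=1}^n\partial_j .
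$$
The operator $\Delta^{-1}$ inverts $\Delta$ on functions of mean zero and annihilates constants. Below, $\e$ and $\delta$ are independent uniform points of $\Omega_n$, and $\|\cdot\|_p$ is the $L_p$ norm with respect to all the random variables present. We write $p'=p/(p-1)$. The constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are universal.

Pisier~\cite{Pis86} proved that for every $p\in[1,\infty]$ the inequality
\begin{equation}\label{eq:pisier}
\|f-\E f\|_p\le C\Big\|\sum_{j=1}^n\delta_j\partial_jf(\e)\Big\|_p
\end{equation}
holds with $C\lesssim\log n$. By an example of Talagrand~\cite{Tal93}, this order of growth can occur when $p<\infty$. Naor and Schechtman~\cite{NS02} removed the logarithm for UMD spaces. Hyt\"onen and Naor~\cite{HN13} then introduced the following stronger inequality, which becomes~\eqref{eq:pisier} when $f_j=\partial_jf$.

\begin{definition}
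For an $n$-tuple $f=(f_1,\ldots,f_n)$ of functions from $\Omega_n$ to $X$, let $Tf=\sum_{j}\Delta^{-1}\partial_jf_j$. The \emph{Pisier constant} $\PP_p^n(X)$ is the least $\PP$ such that every such $f$ satisfies
\begin{equation}\label{eq:gen}
\|Tf\|_p\le\PP\Big\|\sum_{j=1}^n\delta_jf_j(\e)\Big\|_p .
\end{equation}
We put $\PP_p(X)=\sup_n\PP_p^n(X)$.
\end{definition}

This is the form used in \cite[Section 2]{HN13} and~\cite{IV22}. The definition in the introduction of~\cite{HN13} admits only $f_j$ of mean zero. That changes the constant by a factor of at most $2$, and all our results hold with either convention.

It was shown in~\cite{HN13} that $\PP_p^n(X)\le H_n:=\sum_{k=1}^n1/k$ for every $X$. For $1<p<\infty$, it was also shown there that $\PP_p(X)$ is at most the $\mathrm{UMD}^+$ constant $\beta^+_{p'}(X^*)$, and that
\begin{equation}\label{eq:HNinterp}
\PP_p([H,Y]_\theta)\le\frac{2\max\{p,p'\}}{1-\theta}
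\end{equation}
for complex interpolation between a Hilbert space $H$ and a Banach space $Y$.

For $q\ge 2$, let $C_q(X)$ be the best constant in the cotype inequality
$$
\Big(\sum_j\|x_j\|^q\Big)^{1/q}\le C_q(X)\Big\|\sum_j\delta_jx_j\Big\|_q .
$$
Ivanisvili, van Handel and Volberg~\cite{IvHV20} proved that, for $p<\infty$, inequality~\eqref{eq:pisier} is dimension-free exactly when $X$ has finite cotype. Ivanisvili and Volberg~\cite{IV22} did the same for~\eqref{eq:gen}, and their argument gives
\begin{equation}\label{eq:IV}
\PP_p(X)\lesssim C_q(X)\max\{p,q\}\max\{1,\sqrt{q/p}\}.
\end{equation}
They remark in \cite[Section 4.1]{IV22} that the growth in $p$ should be $\sqrt p$, and that this can be obtained when $X=L_q$ with $q\le 2$.

We determine the optimal form of these estimates. The relevant parameter is
$$
\cc(X)=\inf\{q\ge2:\ C_q(X)\le2\}\in[2,\infty].
$$
Since $\max_j\|x_j\|\le\E\|\sum_j\delta_jx_j\|$, H\"older's inequality gives $C_{q/\vartheta}(X)\le C_q(X)^\vartheta$ for $0<\vartheta\le1$. Hence $\cc(X)\lesssim q\log(2C_q(X))$ for every $q\geq 2$.

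\begin{theorem}\label{thm:main}
Let $X$ be a Banach space, $q=\cc(X)$ and $p\in[1,\infty)$. Then
$$
\min\Big\{\log n,\ \sqrt p+\sqrt{q\min\{q,p'\}}\Big\}\lesssim\PP_p^n(X)\lesssim\min\big\{\log n,\ \sqrt p+q\big\}.
$$
\end{theorem}

Thus~\eqref{eq:IV} improves to $\PP_p(X)\lesssim\sqrt p+q\log(2C_q(X))$. The two bounds in Theorem~\ref{thm:main} agree for every $X$ when $p'\ge\cc(X)$ or $p\ge\cc(X)^2$. For example, $\PP_1(X)\asymp\cc(X)$ and $\PP_p(\R)\asymp\sqrt p$. The next theorem shows that neither bound can be improved for any value of the parameters.

\begin{theorem}\label{thm:sharp}
Let $r\in[2,\infty)$ and $p\in[1,\infty)$. Then $\cc(\ell_r)=\cc(\ell_{r'}(\ell_r))=r$, and
\begin{align}
\PP_p^n(\ell_r)&\asymp\min\Big\{\log n,\ \sqrt p+\sqrt{r\min\{r,p'\}}\Big\},\label{eq:lr}\\
\PP_p^n(\ell_{r'}(\ell_r))&\asymp\min\big\{\log n,\ \sqrt p+r\big\}.\label{eq:mixed}
\end{align}
\end{theorem}

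In particular $\PP_2(\ell_r)\asymp\sqrt r$, whereas the bounds recorded in~\cite{HN13} are $\log r$ from below and $r$ from above. We also obtain the optimal version of~\eqref{eq:HNinterp}.

\begin{corollary}\label{cor:interp}
For $\theta\in(0,1)$ and $p\in[1,\infty)$, the supremum of $\PP_p^n([H,Y]_\theta)$ over all compatible couples in which $H$ is a Hilbert space is of order
$$
\min\Big\{\log n,\ \sqrt p+\frac1{1-\theta}\Big\}.
$$
\end{corollary}

The $\mathrm{UMD}^+$ theorem of~\cite{HN13} concerns a still stronger inequality. For $F:\Omega_n\times\Omega_n\to X$ let $F_j(\e)=\E_\delta[\delta_jF(\e,\delta)]$. Let $\SG_p(X)$ be the least constant for which
$$
\Big\|\sum_{j=1}^n\Delta^{-1}\partial_jF_j\Big\|_p\le\SG_p(X)\|F\|_p
$$
for all $n$ and $F$. That theorem states that $\SG_p(X)\le\beta_{p'}^+(X^*)$.

Let $K_p(X)$ be the $K$-convexity constant, that is, the supremum over $n$ of the norm on $L_p(\Omega_n;X)$ of the projection $\Rad\,\phi(\e)=\sum_j\e_j\E[\delta_j\phi(\delta)]$. It is known that $\SG_p(X)<\infty$ if and only if $K_p(X)<\infty$. Necessity of $K$-convexity is due to~\cite{NS02}, and sufficiency to~\cite{IV22,Vol22}. (For the growth in $n$ in arbitrary spaces, see~\cite{CD26}.) The sufficiency proof amounts to $\SG_p(X)\le K_p(X)\PP_p(X)$. This is of order $K_p(X)^3$ on the example below, while the correct exponent is $2$.

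\begin{theorem}\label{thm:K}
For every Banach space $X$ and $p\in(1,\infty)$,
$$
K_p(X)\le\SG_p(X)\lesssim K_p(X)^2 .
$$
If $r\ge\max\{p,p'\}$ and $X=\ell_{r'}(\ell_r)$, then $\SG_p(X)\asymp K_p(X)^2\asymp r$.
\end{theorem}

Finally, we sharpen the bound $H_n$, and we halve its leading term in the case of~\eqref{eq:pisier}.

\begin{theorem}\label{thm:universal}
For every $p\in[1,\infty]$,
$$
\sup_X\PP_p^n(X)=H_n-\log2+O(n^{-1/2}).
$$
Moreover, \eqref{eq:pisier} holds in every Banach space with $C=\frac12\log n+3$. For each fixed $p<\infty$, the factor $\frac12$ is optimal.
\end{theorem}

The optimality of $\frac12$ comes from Talagrand's example, and was noted in \cite[Section 5.1]{IV22}, where the best available upper bound is $\log n+O(1)$.

\begin{remark}
Both $\ell_r$ and $\ell_{r'}(\ell_r)$ have $\cc=r$ and $K_2\asymp\sqrt r$, but their constants $\PP_2$ are of order $\sqrt r$ and $r$. So these two invariants do not determine the Pisier constant of an individual space, and we do not give a formula for it beyond the ranges mentioned above. The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:sharp} concern~\eqref{eq:gen}, and are not asserted for its special case~\eqref{eq:pisier}.
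\end{remark}

Our upper bounds start from the heat kernel formula of~\cite{IvHV20}. The gain comes from adding the contributions of different time scales before estimating them, using the fact that a fixed function cannot make large jumps at many scales. The lower bounds come from products of Hamming codes of geometrically increasing lengths.

\section{Selectors and the heat semigroup}\label{sec:prelim}

For $x=(x_1,\ldots,x_n)\in X^n$ and $t\in(0,1]$, let
$$
\Sigma_t=\Sigma_t(x)=\sum_{j=1}^n\zeta_j\delta_jx_j ,
$$
where the \emph{selectors} $\zeta_j$ are independent $\{0,1\}$-valued variables of mean $t$, independent of everything else. Put $\Sigma_t=\Sigma_1$ for $t>1$. We use two observations repeatedly.

First, a selector of mean $t_1t_2$ is a product of independent selectors of means $t_1$ and $t_2$. Also, omitting terms from a Rademacher sum is a conditional expectation. Consequently $\E\Phi(\Sigma_t)$ is nondecreasing in $t$ for convex $\Phi$, and inequalities comparing $\Sigma_t$ with $\Sigma_1$ can be iterated.

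Second, distribute the indices independently and uniformly among $m$ classes, and let $y_i$ be the sum of $\delta_jx_j$ over the $i$th class. Each $y_i$ has the law of $\Sigma_{1/m}$. Given the partition, $y_1,\ldots,y_m$ are independent and symmetric, and their sum is $\Sigma_1$.

The following is a quantitative variant of the Maurey--Pisier contraction principle~\cite{MP76,Pis86}.

\begin{lemma}\label{lem:sel}
Suppose that $C_q(X)\le2$, and let $M=\E\|\Sigma_1\|$ and $p\in[1,\infty)$. Then
\begin{align}
\|\Sigma_t\|_p&\le240\,t^{1/\max\{p,q\}}\|\Sigma_1\|_p&&(0<t\le1),\label{eq:sel1}\\
\big\|(\|\Sigma_t\|-240\,t^{1/(2q)}M)_+\big\|_2&\le240\,t^{1/4}M&&(0<t\le2^{-6}).\label{eq:sel2}
\end{align}
\end{lemma}

\begin{proof}
Let $m=\lfloor1/t\rfloor$, so that $t\le1/m\le2t$. If $b\ge q$, then $C_b(X)\le2$. Applying this to $y_1,\ldots,y_m$ gives $m\|\Sigma_{1/m}\|_b^b\le2^b\|\Sigma_1\|_b^b$. Hence
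\begin{equation}\label{eq:cot}
\|\Sigma_t\|_b\le3t^{1/b}\|\Sigma_1\|_b\qquad(b\ge q).
\end{equation}

Next, L\'evy's inequality \cite[Proposition 2.3]{LT91} gives, conditionally on the partition,
$$
\Prob(\max_i\|y_i\|>4M)\le2\Prob(\|\Sigma_1\|>4M)\le\tfrac12 .
$$
By independence, the conditional probabilities of the events $\{\|y_i\|>4M\}$ have sum at most $\log2$. Therefore $\Prob(\|\Sigma_{1/m}\|>4M)\le1/m$. Since $\|x_j\|\le M$ for all $j$, the Hoffmann-J\o rgensen inequality \cite[Proposition 6.7]{LT91} says that
$$
\Prob(\|\Sigma_{1/m}\|>2\lambda+M)\le4\Prob(\|\Sigma_{1/m}\|>\lambda)^2\qquad(\lambda>0).
$$
By induction, $\Prob(\|\Sigma_{1/m}\|>5\cdot2^kM)\le(4/m)^{2^k}$ for $k\ge0$. If $b\ge1$ and $t\le2^{-b-4}$, then $4/m\le2^{-b-1}$. Using $k\le2^k-1$, we obtain
\begin{equation}\label{eq:HJ}
\E(\|\Sigma_t\|-5M)_+^b\le\sum_{k\ge0}(10\cdot2^kM)^b\Big(\frac4m\Big)^{2^k}\le16t(10M)^b .
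\end{equation}

Let $t_q=2^{-q-4}$, so that $t_q^{-1/q}\le8$. By~\eqref{eq:HJ}, $\|\Sigma_{t_q}\|_q\le10M$. Applying~\eqref{eq:cot} after a first selection of mean $t_q$ gives
\begin{equation}\label{eq:qto1}
\|\Sigma_t\|_q\le3(t/t_q)^{1/q}\|\Sigma_{t_q}\|_q\le240\,t^{1/q}M\qquad(t\le t_q).
\end{equation}
For $p\ge q$, inequality~\eqref{eq:sel1} follows from~\eqref{eq:cot}. For $p<q$, it follows from~\eqref{eq:qto1} when $t\le t_q$ and is trivial otherwise.

To prove~\eqref{eq:sel2}, put $\lambda=240t^{1/(2q)}M$. If $t\le t_q$, then~\eqref{eq:qto1} yields
$$
\E(\|\Sigma_t\|-\lambda)_+^2\le\lambda^{2-q}\E\|\Sigma_t\|^q\le\lambda^2t^{1/2}.
$$
If $t>t_q$, then $\lambda\ge5M$, and we use~\eqref{eq:HJ} with $b=2$.
\end{proof}

Let $P_t=e^{-t\Delta}$. Let $\xi=\xi(t)\in\Omega_n$ have independent coordinates of mean $e^{-t}$, independent of $\e$. The following formulas are from \cite[Lemma 2.1]{IvHV20}, and can be checked on the Walsh functions $W_A(\e)=\prod_{j\in A}\e_j$:
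$$
P_tg(\e)=\E_\xi g(\e\xi),\qquad\partial_jP_tg(\e)=\frac{\E_\xi[(\xi_j-e^{-t})g(\e\xi)]}{2\sinh t}.
$$
Write $\Delta^{-1}\partial_j=4\int_0^\infty P_{2t}(\partial_jP_t)P_t\,dt$. Then for every $g:\Omega_n\to X^*$,
\begin{equation}\label{eq:rep}
\E\langle g,Tf\rangle=4\int_0^\infty\E\langle P_tg(\e\xi),w_t\rangle\frac{dt}{\sinh t},
\qquad w_t=\sum_{j=1}^n\frac{\xi_j-e^{-t}}2P_{2t}f_j(\e).
\end{equation}
If $\xi'$ is an independent copy of $\xi$, then $(\xi_j-\xi_j')/2$ is a random sign times a selector of mean $(1-e^{-2t})/2\le\min\{t,1\}$. So Jensen's inequality gives, for convex $\Phi$ and fixed $\e$,
\begin{equation}\label{eq:sym}
\E_\xi\Phi(w_t)\le\E_{\zeta,\delta}\Phi\big(\Sigma_t(P_{2t}f(\e))\big).
\end{equation}
In particular $\|w_t\|_p\le\|\Sigma_t(f(\e))\|_p$, and hence
\begin{equation}\label{eq:crude}
\|Tf\|_p\le4\int_0^\infty\|\Sigma_t(f(\e))\|_p\frac{dt}{\sinh t}.
\end{equation}

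\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Since $\PP_p^n(X)\le H_n$, it suffices to prove that $\PP_p(X)\lesssim\sqrt p+q$ whenever $C_q(X)\le2$. Fix $f$ and $g:\Omega_n\to X^*$ with $\|\Sigma_1(f(\e))\|_p=\|g\|_{p'}=1$, and put $t_0=e^{-8}$. Since $\|w_t\|_p\le1$, formula~\eqref{eq:rep} gives
\begin{equation}\label{eq:start}
|\E\langle g,Tf\rangle|\lesssim1+\int_0^{t_0}\E|\langle P_tg(\e\xi),w_t\rangle|\frac{dt}t .
\end{equation}
Define scalar functions $h(\e)=\|g(\e)\|$ and $M(\e)=\E_\delta\|\sum_j\delta_jf_j(\e)\|$, and set
$$
u_t=P_th(\e\xi),\qquad v_t=\E_\xi u_t=P_{2t}h(\e),\qquad M_t=P_{2t}M(\e),\qquad\lambda_t=240t^{1/(2q)}M_t .
$$
The norms $\|u_t\|_{p'}$, $\|v_t\|_{p'}$ and $\|M_t\|_p$ are at most $1$. Also $\|P_tg(\e\xi)\|\le u_t$ and $\E_\delta\|\sum_j\delta_jP_{2t}f_j(\e)\|\le M_t$. By Lemma~\ref{lem:sel} and~\eqref{eq:sym}, for $t\le t_0$,
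\begin{equation}\label{eq:w}
\|w_t\|_p\le240t^{1/\max\{p,q\}},\qquad\big\|(\|w_t\|-\lambda_t)_+\big\|_{L_2(\xi)}\lesssim t^{1/4}M_t .
\end{equation}

\begin{lemma}\label{lem:jump}
Let $b\ge2$, $a=b'$, $0<t\le t_0$ and $x,y\ge0$. Then
$$
x^a-axy^{a-1}+(a-1)y^a\gtrsim\min\Big\{1,\frac{\log(1/t)}b\Big\}\,x^a\,\1_{\{x>t^{-1/4}y\}} .
$$
\end{lemma}

\begin{proof}
The left side is nonnegative by convexity. If $x>t^{-1/4}y$, it is at least $x^a(1-at^{(a-1)/4})$. Now $a\le e^{a-1}\le t^{-(a-1)/8}$ and $a-1\ge1/b$, so this is at least $x^a(1-t^{1/(8b)})$.
\end{proof}

\begin{lemma}\label{lem:rem}
Suppose that the random variables $R_t=R_t(\e,\xi)$ satisfy $0\le R_t\le2\|w_t\|$ and $\|R_t\|_{L_2(\xi)}\lesssim t^{1/4}M_t$ for $t\le t_0$. Then
$$
\int_0^{t_0}\E[u_tR_t]\frac{dt}t\lesssim\sqrt p+\sqrt q .
$$
\end{lemma}

\begin{proof}
If $p\le2$, then $\E[u_tR_t]\le\|R_t\|_p\lesssim t^{1/4}$, which suffices. Assume that $p>2$, and put
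$$
a=p',\qquad J_t=u_t\1_{\{u_t>t^{-1/4}v_t\}},\qquad\beta(t)=\|J_t\|_a\le1 .
$$
We have $\E_\xi(u_t-J_t)^2\le t^{-1/4}v_t^2$. By Cauchy--Schwarz in $\xi$,
$$
\E[(u_t-J_t)R_t]\lesssim t^{1/8}\E[v_tM_t]\le t^{1/8}.
$$
It therefore remains to bound $\int_0^{t_0}\beta(t)\|w_t\|_p\,dt/t$.

The function $\varphi(t)=\|P_th\|_a^a$ is nonincreasing and takes values in $[0,1]$. Hence $\int_0^\infty(\varphi(t)-\varphi(2t))\,dt/t\le\log2$. Since $\E_\xi u_t=v_t$,
$$
\varphi(t)-\varphi(2t)=\E\big[u_t^a-au_tv_t^{a-1}+(a-1)v_t^a\big].
$$
Lemma~\ref{lem:jump} now shows that
\begin{equation}\label{eq:budget}
\int_0^{t_0}\min\Big\{1,\frac{\log(1/t)}p\Big\}\beta(t)^a\frac{dt}t\lesssim1 .
\end{equation}
We split $(0,t_0]$ into three ranges, working with the measure $dt/t$.

The range $\log(1/t)\le\sqrt p$ contributes at most $\sqrt p$.

The range $\sqrt p<\log(1/t)\le p$ has measure at most $p$, and by~\eqref{eq:budget} the integral of $\beta^a$ over it is $O(\sqrt p)$. By H\"older's inequality it contributes $O(p^{1/p}p^{1/(2a)})=O(\sqrt p)$.

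On the range $\log(1/t)>p$, the integral of $\beta^a$ is $O(1)$. By H\"older's inequality and~\eqref{eq:w}, its contribution is at most a constant times
$$
\Big(\int_0^1t^{p/\max\{p,q\}}\frac{dt}t\Big)^{1/p}=\Big(\frac{\max\{p,q\}}p\Big)^{1/p}\le\sqrt q .\qedhere
$$
\end{proof}

To conclude, take $R_t=(\|w_t\|-\lambda_t)_+$. The expectation in~\eqref{eq:start} is at most
$$
\E[u_t\lambda_t]+\E[u_tR_t]\le240t^{1/(2q)}+\E[u_tR_t].
$$
The first term integrates to $O(q)$ against $dt/t$. The second is covered by~\eqref{eq:w} and Lemma~\ref{lem:rem}. Taking the supremum over $g$ gives $\|Tf\|_p\lesssim\sqrt p+q$. \qed

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

\begin{proposition}\label{prop:codes}
Let $b,k$ be positive integers, and suppose that $n\ge2^{13bk}$ and $m\ge2^{13b^2k}$. There exist $f_1,\ldots,f_n:\Omega_n\to\ell_\infty^m$ and $\gamma:\Omega_n\to[0,\infty)$ such that $\|\gamma\|_p=2^{k/p'}$ for every $p\in[1,\infty)$,
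$$
\max_\delta\Big\|\sum_j\delta_jf_j(\e)\Big\|\le\gamma(\e)\quad\text{for every }\e,\qquad\text{and}\qquad\|Tf\|_1\ge\frac{bk}8 .
$$
\end{proposition}

\begin{proof}
Let $L=k(b+1)\le2bk$. For $1\le i\le L$, let $G_i=\mathbb F_2^{6i}$ and $m_i=|G_i|=64^i$. Regard each $G_i$ as a subgroup of $G=G_1\times\cdots\times G_L$, and let $J=\bigcup_i(G_i\setminus\{0\})$. Then $|J|\le2^{13bk}$. By ignoring surplus coordinates, we may assume that the cube is $\{-1,1\}^J$.

The map $\pi(\e)=\sum_{j:\,\e_j=-1}j$ is a homomorphism onto $G$, and its kernel is a product of Hamming codes. All our functions will factor through $\pi$, and we treat them as functions on $G$. If $E_i$ denotes averaging over the coordinate $x_i\in G_i$, then
$$
\partial_j\phi(x)=\frac{\phi(x)-\phi(x+j)}2,\qquad\Delta=\sum_{i=1}^L\frac{m_i}2(I-E_i).
$$

Put
$$
\Psi_i=\frac2{m_i}\sum_{j\in G_i\setminus\{0\}}\partial_jf_j,\qquad E_{>i}=\prod_{l>i}E_l .
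$$
Since $E_i\Psi_i=0$, writing $\Delta^{-1}\Psi_i=\int_0^\infty P_t\Psi_i\,dt$ and substituting $\tau=m_it/2$ gives $Tf=\sum_iQ_i\Psi_i$, where
$$
Q_i=\int_0^\infty e^{-\tau}\prod_{l\ne i}\Big(e^{-\tau m_l/m_i}I+(1-e^{-\tau m_l/m_i})E_l\Big)d\tau .
$$
This is a convex combination of conditional expectations. By a union bound, the weight of $E_{>i}$ in it is at least
$$
1-\sum_{l<i}\frac{m_l}{m_i}-\sum_{l>i}\frac{m_i}{m_l}\ge1-\frac2{63}.
$$
Consequently,
\begin{equation}\label{eq:transfer}
\|Tf\|_1\ge\Big\|\sum_iE_{>i}\Psi_i\Big\|_1-\frac4{63}\sum_i\|\Psi_i\|_1 .
\end{equation}

We now choose $f$. For $1\le\alpha\le k$, let $I_\alpha$ consist of the $b$ integers strictly between $(\alpha-1)(b+1)$ and $\alpha(b+1)$. For $0\le\alpha\le k$, let $\gamma_\alpha(x)=2^\alpha$ if the first bit of each of $x_{b+1},x_{2(b+1)},\ldots,x_{\alpha(b+1)}$ is zero, and let $\gamma_\alpha(x)=0$ otherwise. Put $\gamma=\gamma_k$. Then
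$$
\|\gamma\|_p=2^{k/p'},\qquad E_{>i}\gamma=\gamma_{\alpha-1}\ \ (i\in I_\alpha),\qquad\E\max_{0\le\alpha<k}\gamma_\alpha=\frac{k+1}2 .
$$
Our target space is $\ell_\infty(Z)$, where $Z$ is the disjoint union of the sets $Z_\alpha=\prod_{i\in I_\alpha}G_i$. Note that $|Z|\le k2^{6Lb}\le m$. For $i\in I_\alpha$, let
$$
S_i(x)=\{z\in Z_\alpha:\ z_l=x_l\text{ for all }l\in I_\alpha\text{ with }l\le i\}.
$$
Define $S_i^-(x)$ in the same way with $l<i$. Set
$$
f_j(x)=\gamma(x)\1_{S_i(x+j)}\qquad(i\in I_\alpha,\ j\in G_i\setminus\{0\}),
$$
and let the remaining $f_j$ be zero.

For fixed $x$, the sets $S_i(x+j)$ are pairwise disjoint. Indeed, if $z\in S_i(x+j)$, then $i$ is the first index of $I_\alpha$ at which $z$ and $x$ differ, and $j=z_i-x_i$. This proves the required bound on $\sum_j\delta_jf_j$.

For $i\in I_\alpha$ the function $\gamma$ does not depend on $x_i$, so
$$
\Psi_i(x)=\gamma(x)\Big(\frac1{m_i}\1_{S_i^-(x)}-\1_{S_i(x)}\Big).
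$$
Thus $\|\Psi_i\|_1\le1$, and only $bk$ of the $\Psi_i$ are nonzero. The expression in parentheses depends only on $x_1,\ldots,x_i$. Hence the coordinate of $\sum_iE_{>i}\Psi_i(x)$ at the point $(x_l)_{l\in I_\alpha}\in Z_\alpha$ equals
$$
-\gamma_{\alpha-1}(x)\sum_{i\in I_\alpha}\Big(1-\frac1{m_i}\Big).
$$
Taking the maximum over $\alpha$ and using~\eqref{eq:transfer}, we obtain
$$
\|Tf\|_1\ge\frac b2\cdot\frac{k+1}2-\frac{4bk}{63}\ge\frac{bk}8 .\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:linf}
For $p\in[1,\infty)$ and $m\ge2$,
$$
\PP_p^n(\ell_\infty^m)\gtrsim\min\big\{\log n,\ \log m,\ \sqrt{p'\log m}\big\}.
$$
\end{corollary}

\begin{proof}
Let $d=\frac1{26}\log_2m$ and $\Lambda=\min\{\frac1{13}\log_2n,\,d,\,\sqrt{p'd}\}$. The Pisier constant is always at least $1$, so we may assume that $\Lambda\ge1$. Take $k=\lfloor\min\{p',\Lambda\}\rfloor$ and $b=\lfloor\Lambda/k\rfloor$. Then $\Lambda/2\le bk\le\Lambda$, and
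$$
b^2k\le\Lambda^2/k\le2\max\{\Lambda^2/p',\Lambda\}\le2d .
$$
Proposition~\ref{prop:codes} applies, with $\|\gamma\|_p\le2$. It gives $\PP_p^n(\ell_\infty^m)\ge\Lambda/32$.
\end{proof}

The next lemma is a quantitative form of an argument of Maurey and Pisier~\cite{MP76}.

\begin{lemma}\label{lem:embed}
Let $p\in[1,\infty)$. The space $L_p(X)=L_p([0,1];X)$, regarded as a real space, contains a $4$-isomorphic copy of $\ell_\infty^m$ with $\log m\gtrsim p+\cc(X)$. If $\cc(X)=\infty$, then $m$ can be arbitrarily large.
\end{lemma}

\begin{proof}
The space $L_p(X)$ contains $\ell_p^m$, which is $2$-isomorphic to $\ell_\infty^m$ for $m=\lfloor2^p\rfloor$. It therefore suffices to obtain $\log m\gtrsim q$ whenever $20p\le q<\cc(X)$. Let $\nu=\lfloor(q-1)/2\rfloor$.

Suppose that every finite sequence in $X$ satisfies $\|\Sigma_{2^{-\nu}}\|_p\le\frac12\|\Sigma_1\|_p$. Take a sequence with $\|\Sigma_1\|_p=1$. By iteration, $\|\Sigma_{2^{-k\nu}}\|_p\le2^{-k}$. Let $n_k$ be the number of $j$ with $\|x_j\|>2^{1-k}$. Given selectors that retain one of these vectors, the conditional $L_p$ norm of the sum exceeds $2^{1-k}$. So this event has probability at most $2^{-p}\le\frac12$, which forces $n_k\le2^{k\nu}$. As $\|x_j\|\le1$ for all $j$,
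$$
\sum_j\|x_j\|^q\le\sum_{k\ge2}2^{k\nu}2^{(2-k)q}\le2^{2\nu+1}\le2^q\le2^q\|\Sigma_1\|_q^q .
$$
This contradicts $C_q(X)>2$.

Hence some sequence has $\|\Sigma_1\|_p=1$ and $\|\Sigma_{2^{-\nu}}\|_p>\frac12$. For a suitable partition into $2^\nu$ classes, the sums $y_i$ from Section~\ref{sec:prelim} then satisfy $2^{-\nu}\sum_i\|y_i\|_p^p>2^{-p}$. They form a $1$-unconditional sequence in $L_p(X)$ whose sum has norm $1$. In particular $\|y_i\|_p\le1$, so at least $2^\nu(2^{-p}-4^{-p})\ge2^{\nu-p-1}\ge2^{q/4}$ of them have norm at least $\frac14$. These span the required subspace.
\end{proof}

By Fubini's theorem, $\PP_p^n(L_p(X))=\PP_p^n(X)$. The lower bound in Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:embed} and Corollary~\ref{cor:linf}. \qed

\section{Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:interp}}

We begin with the value of $\cc$. The map $\phi\mapsto(\E[\delta_j\phi(\delta)])_{j=1}^n$ is a contraction from $L_2(\Omega_n;H)$ to $\ell_2^n(H)$, and from $L_\infty(\Omega_n;Y)$ to $\ell_\infty^n(Y)$. By complex interpolation \cite[Chapters 4 and 5]{BL76},
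$$
C_r([H,Y]_\theta)=1\qquad\text{for }r=\frac2{1-\theta}.
$$
With this relation between $r$ and $\theta$, we have $\ell_{r'}(\ell_r)=[\ell_2(\ell_2),\ell_1(\ell_\infty)]_\theta$. This space contains $\ell_r$, which has no cotype smaller than $r$. Therefore $\cc(\ell_r)=\cc(\ell_{r'}(\ell_r))=r$; the case $r=2$ is immediate.

Corollary~\ref{cor:interp} follows from these facts, Theorem~\ref{thm:main} and~\eqref{eq:mixed}. In view of Theorem~\ref{thm:main}, only two estimates remain to be proved.

\begin{proof}[Proof of the lower bound in~\eqref{eq:mixed}]
We must show that $\PP_p^n(\ell_{r'}(\ell_r))\gtrsim\min\{\log n,r\}$. Let $k=\lfloor\min\{r,\frac1{13}\log_2n\}\rfloor$; we may assume that $k\ge1$. Take $f$ from Proposition~\ref{prop:codes} with $b=1$ and $m=2^{13k}$. As in Talagrand's example~\cite{Tal93}, we pass to translates. Define
$$
\tilde f_j(\e)=f_j(\e\,\cdot)\in L_{r'}(\Omega_n;\ell_r^m).
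$$
The target embeds isometrically in $\ell_{r'}(\ell_r)$. For all $\e$ and $\delta$,
$$
\Big\|\sum_j\delta_j\tilde f_j(\e)\Big\|\le m^{1/r}\|\gamma\|_{r'}=2^{14k/r}\le2^{14}.
$$
Since $T$ commutes with translations, $\|T\tilde f(\e)\|=\|Tf\|_{L_{r'}(\ell_r^m)}\ge k/8$.
\end{proof}

\begin{proof}[Proof of the upper bound in~\eqref{eq:lr}]
By Theorem~\ref{thm:main}, we may assume that $p'\le r$. We use the notation of Section~\ref{sec:upper} with $X=\ell_r$ and $q=r$. Put $s=r'$. Absolute values and powers of vectors are taken coordinatewise. Consider the nonzero vectors of $\ell_s$ given by
$$
U_t=P_t|g|(\e\xi),\qquad V_t=\E_\xi U_t=P_{2t}|g|(\e).
$$
Let $\bar U_t$ and $\bar V_t$ be their normalizations in $\ell_s$, and note that $\|U_t\|\le u_t$. Let $B_t$ be the restriction of $U_t$ to the coordinates at which $\bar U_t>t^{-1/4}\bar V_t$. Splitting $U_t$ into $B_t$ and $U_t-B_t$ gives
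$$
|\langle P_tg(\e\xi),w_t\rangle|\le\langle U_t,|w_t|\rangle\le\|B_t\|\lambda_t+u_tR_t,
$$
where
$$
R_t=(\|w_t\|-\lambda_t)_++\min\big\{\|w_t\|,\ t^{-1/4}\langle\bar V_t,|w_t|\rangle\big\}.
$$
The vector $\bar V_t$ does not depend on $\xi$. By Minkowski's and Khintchine's inequalities,
$$
\|\langle\bar V_t,|w_t|\rangle\|_{L_2(\xi)}\le\sqrt t\,\Big\|\Big(\sum_j|P_{2t}f_j(\e)|^2\Big)^{1/2}\Big\|_{\ell_r}\lesssim\sqrt t\,M_t .
$$
Together with~\eqref{eq:w}, this shows that Lemma~\ref{lem:rem} applies to $R_t$. By~\eqref{eq:start}, it remains to prove that
\begin{equation}\label{eq:goal}
\int_0^{t_0}t^{1/(2r)}\,\E[\|B_t\|M_t]\frac{dt}t\lesssim\sqrt{rp'} .
\end{equation}

Let $D_t=\|U_t\|-\langle U_t,\bar V_t^{s-1}\rangle\ge0$, so that $\E_\xi D_t=\E_\xi\|U_t\|-\|V_t\|$. Put $\kappa=\|B_t\|/\|U_t\|$. Apply Lemma~\ref{lem:jump} with $b=r$ to the coordinates of $\bar U_t$ and $\bar V_t$, and sum. This gives
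$$
\kappa^s\lesssim\max\Big\{1,\frac r{\log(1/t)}\Big\}\frac{D_t}{\|U_t\|}.
$$
Since $r^{s-1}\le2$, we also have $\kappa\le1/r+2\kappa^s$. Therefore
$$
\|B_t\|\lesssim\frac{u_t}r+\sqrt{r/p'}\,D_t\qquad\text{when }\log(1/t)\ge\sqrt{rp'}.
$$
For the other values of $t$ we use $\|B_t\|\le u_t$. As $\E[u_tM_t]\le1$ and $\int_0^1t^{1/(2r)}dt/t=2r$, inequality~\eqref{eq:goal} reduces to
\begin{equation}\label{eq:doob}
\int_0^{t_0}\E[D_tM_t]\frac{dt}t\le p' .
\end{equation}

For this we use Rota's martingale representation of a symmetric semigroup~\cite{Rot62}. Fix $\tau\in[t_0,2t_0]$ and $N\ge1$, and let $\tau_i=2^{-i}\tau$. Starting from a uniform point $\eta_*\in\Omega_n$ and using independent noises, define
$$
\eta_N=\eta_*\xi(\tau_N),\qquad\eta_{i-1}=\eta_i\xi(\tau_i)\quad(i=N,\ldots,1).
$$
The total noise time between $\eta_*$ and $\eta_i$ is $\tau_i$. By reversibility and the Markov property, $\E[\phi(\eta_*)\mid\eta_0,\ldots,\eta_i]=P_{\tau_i}\phi(\eta_i)$ for every $\phi$. Hence $Y_i=\|P_{\tau_i}|g|(\eta_i)\|$ is a nonnegative submartingale, and $Z_i=P_{\tau_i}M(\eta_i)$ is a nonnegative martingale.

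The pair $(\eta_{i-1},\eta_i)$ has the law of $(\e,\e\xi(\tau_i))$. With $Z_i^*=\max_{l\le i}Z_l$, we obtain
\begin{align*}
\sum_{i=1}^N\E[D_{\tau_i}M_{\tau_i}]&=\sum_{i=1}^N\E[(Y_i-Y_{i-1})Z_{i-1}]\\
&\le\sum_{i=1}^N\E[(Y_i-Y_{i-1})Z_{i-1}^*]\le\E[Y_NZ_N^*]\le p' .
\end{align*}
The three inequalities use, in order, the submartingale property, summation by parts, and H\"older's inequality with Doob's bound $\|Z_N^*\|_p\le p'\|Z_N\|_p$. Letting $N\to\infty$ and integrating over $\tau\in[t_0,2t_0]$ against $d\tau/\tau$ proves~\eqref{eq:doob}.
\end{proof}

\section{Proof of Theorem~\ref{thm:K}}

Write $K=K_p(X)$. If $F(\e,\delta)=\phi(\e\delta)$, then $\sum_j\Delta^{-1}\partial_jF_j=\Rad\,\phi$. Hence $K\le\SG_p(X)$.

For the upper bound we may assume that $K<\infty$. We substitute majority functions into $\phi$, a discrete form of the usual central limit comparison between Rademacher and Gaussian $K$-convexity.

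\begin{lemma}\label{lem:maj}
Let $\phi:\Omega_n\to X$ and $x_j=\E[\delta_j\phi(\delta)]$. For every integer $\nu\ge1$,
$$
\|\Sigma_{2^{-\nu}}(x)\|_p\le\frac{2K}{\sqrt\nu}\|\phi\|_p .
$$
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is odd. For $y_j\in\Omega_\nu$, let $\bar y_j$ be the average of its coordinates. Put $\kappa_\nu=\nu\,\E|\bar y_1|$, so that $\kappa_\nu\ge\sqrt{\nu/2}$ by Khintchine's inequality. For fixed $\delta$, the function
$$
\Phi_\delta(y_1,\ldots,y_n)=\phi(\delta_1\operatorname{sign}\bar y_1,\ldots,\delta_n\operatorname{sign}\bar y_n)
$$
on $\Omega_{n\nu}$ has the same distribution as $\phi$. Each $\operatorname{sign}\bar y_j$ has mean zero and linear part $\kappa_\nu\bar y_j$. Therefore
$$
\Rad\,\Phi_\delta=\kappa_\nu\sum_j\delta_j\bar y_jx_j .
$$
The $L_p$ norm of this sum in $(y,\delta)$ is at most $K\|\phi\|_p$. For fixed $y$, omit the terms with $\bar y_j\ne1$; this does not increase the norm. What remains has the law of $\kappa_\nu\Sigma_{2^{-\nu}}(x)$. For even $\nu$, use this estimate for $\nu-1$ and monotonicity.
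\end{proof}

Let $\|F\|_p=1$, $N(t)=\|\Sigma_t(F_1(\e),\ldots,F_n(\e))\|_p$ and $\nu_0=\lceil16K^2\rceil$. Then $N(1)\le K$. Lemma~\ref{lem:maj}, applied to $F(\e,\cdot)$, gives $N(2^{-\nu})\le2K/\sqrt\nu$, and in particular $N(2^{-\nu_0})\le\frac12$. Applied to linear functions, the lemma shows that each further selection of mean $2^{-\nu_0}$ gains a factor $\frac12$. Thus $N(2^{-i\nu_0})\le2^{-i}$ for $i\ge1$. By~\eqref{eq:crude},
$$
\Big\|\sum_j\Delta^{-1}\partial_jF_j\Big\|_p\lesssim\sum_{\nu\ge0}N(2^{-\nu})\le K+\sum_{\nu=1}^{\nu_0}\frac{2K}{\sqrt\nu}+\nu_0\sum_{i\ge1}2^{-i}\lesssim K^2 .
$$

Now let $X=\ell_{r'}(\ell_r)$ with $r\ge\max\{p,p'\}$. By~\eqref{eq:mixed}, $\SG_p(X)\ge\PP_p(X)\gtrsim r$. It therefore suffices to show that $K_p(X)\lesssim\sqrt r$.

For every Banach space $Y$ and $b\in(1,\infty)$, we have $K_b(Y)=K_{b'}(Y^*)$, $K_b(\ell_b(Y))=K_b(Y)$, and
\begin{equation}\label{eq:Kb}
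K_2(Y)\lesssim K_b(Y)\lesssim K_2(Y)+\sqrt{\max\{b,b'\}} .
\end{equation}
For $b\le2$, the first inequality follows from Kahane's inequality $\|\Rad\,\phi\|_2\lesssim\|\Rad\,\phi\|_1$. For $b\ge2$, the second follows from the concentration estimate
$$
\Big\|\sum_j\delta_jx_j\Big\|_b\lesssim\E\Big\|\sum_j\delta_jx_j\Big\|+\sqrt b\sup_{\|x^*\|\le1}\Big(\sum_j|x^*(x_j)|^2\Big)^{1/2},
$$
see \cite[Theorem 4.7]{LT91}. Indeed, for the coefficients of $\Rad\,\phi$ the supremum is at most $\|\phi\|_2$ by Bessel's inequality. The other cases follow by duality.

Repeated use of~\eqref{eq:Kb} gives $K_2(\ell_r)\lesssim K_r(\ell_r)=K_r(\R)\lesssim\sqrt r$. Then
$$
K_2(X)\lesssim K_{r'}(X)=K_{r'}(\ell_r)\lesssim\sqrt r ,
$$
and finally $K_p(X)\lesssim\sqrt r$. \qed

\section{Proof of Theorem~\ref{thm:universal}}

We use the kernel of \cite[Section 4]{HN13}, which goes back to~\cite{Pis86}. Given $\rho\in(0,1)$ and $\delta$, let $\chi\in\Omega_n$ have independent coordinates with means $\rho+(1-\rho)\delta_j$. Testing on Walsh functions shows that
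\begin{equation}\label{eq:kernel}
Tf(\e)=\int_0^1\E_{\delta,\chi}\Big[\sum_j\delta_jf_j(\e\chi)\Big]\frac{d\rho}{1-\rho}.
\end{equation}
Write $\1=(1,\ldots,1)$, and let $l(x)$ be the number of negative coordinates of $x$. Normalize $\|\sum_j\delta_jf_j(\e)\|_p=1$. Since $\E[\delta_j\operatorname{sign}(\sum_i\delta_i)]$ is independent of $j$ and at least $1/\sqrt{2n}$, we have
\begin{equation}\label{eq:sum}
\Big\|\sum_jf_j\Big\|_p\le\sqrt{2n}.
\end{equation}

\medskip
\noindent\emph{The upper bound for~\eqref{eq:gen}.} Given $\delta$, the event $\chi=\1$ has probability $\rho^{l(\delta)}$. We have $\E[\delta_j\rho^{l(\delta)}]=\frac{1-\rho}2(\frac{1+\rho}2)^{n-1}$. So this event contributes $\frac{1-2^{-n}}n\sum_jf_j(\e)$ to~\eqref{eq:kernel}, which has norm at most $\sqrt{2/n}$ by~\eqref{eq:sum}.

Since $\int_0^1\frac{1-\rho^l}{1-\rho}d\rho=H_l$, the rest of~\eqref{eq:kernel} has norm at most
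$$
\E_\delta\Big[H_{l(\delta)}\Big\|\sum_j\delta_jf_j\Big\|_{L_p(\e)}\Big]
=\E_\delta\Big[\frac{H_{l(\delta)}+H_{n-l(\delta)}}2\Big\|\sum_j\delta_jf_j\Big\|_{L_p(\e)}\Big]\le H_{\lceil n/2\rceil}.
$$
Here we used the symmetry $\delta\mapsto-\delta$ and the concavity of $l\mapsto H_l$. Hence
$$
\PP_p^n(X)\le H_{\lceil n/2\rceil}+\sqrt{2/n}=H_n-\log2+O(n^{-1/2}).
$$

\medskip
\noindent\emph{The lower bound for~\eqref{eq:gen}.} If $1\le l(x)<n/2$, put
$$
\phi_j(x)=-\frac{\1_{\{x_j=-1\}}}{l(x)},\qquad\phi_j(-x)=-\phi_j(x),
$$
and let $\phi_j$ vanish at all other points. These functions have mean zero, and they satisfy $\sum_j|\phi_j(x)|\le1$ and $x_j\phi_j(x)\ge0$. Taking $f_j(\e)=\phi_j(\e\,\cdot)\in\ell_\infty(\Omega_n)$ shows that $\PP_p^n(\ell_\infty(\Omega_n))\ge T\phi(\1)$. Moreover,
$$
T\phi(\1)=\sum_j\E_x\Big[x_j\phi_j(x)\int_0^1\prod_{i\ne j}(1+\rho x_i)\,d\rho\Big]\ge\sum_{1\le l<n/2}2^{-n}\binom nl a_l,
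$$
where $a_l=\int_0^1(1+\rho)^{n-l}(1-\rho)^{l-1}d\rho$. For $l\ge n/2$, we have
$$
a_l\le2\int_0^1(1-\rho^2)^{n/2-1}d\rho\lesssim n^{-1/2}.
$$
So extending the last sum to all $1\le l\le n$ changes it by $O(n^{-1/2})$. The extended sum equals
$$
\int_0^1\frac{1-(\frac{1+\rho}2)^n}{1-\rho}d\rho=\sum_{k=1}^n\frac{1-2^{-k}}k\ge H_n-\log2 .
$$

\medskip
\noindent\emph{The upper bound for~\eqref{eq:pisier}.} Take $f_j=\partial_jf$ in~\eqref{eq:kernel}. The integrand, including the factor $1/(1-\rho)$, then equals $\rho^{-1}P_{\log(1/\rho)}\Delta f$. Its norm is at most $1/(1-\rho)$, and by~\eqref{eq:sum} it is also at most $\sqrt{2n}/\rho$. Use the first estimate when $1-\rho\ge1/(2\sqrt n)$ and the second otherwise. This gives
$$
\|f-\E f\|_p\le\log(2\sqrt n)+\sqrt2\le\tfrac12\log n+3 .
$$

\medskip
\noindent\emph{The lower bound for~\eqref{eq:pisier}.} We include the computation for Talagrand's example. Let $s=1+\sqrt n\log n$ and $\psi(l)=\log(l+s)$. Put $\phi(x)=\psi(l(x))$ and $f(\e)=\phi(\e\,\cdot)\in\ell_\infty(\Omega_n)$. For every $\e$,
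$$
\|f(\e)-\E f\|\ge\E\phi-\phi(\1)\ge\tfrac12\log n-\log\log n-O(1).
$$
On the other hand, with $l=l(x)$,
$$
\sum_j\delta_j\partial_j\phi(x)=\frac{\psi(l+1)-\psi(l-1)}2\sum_{j:\,x_j=-1}\delta_j-\frac{\psi(l+1)-\psi(l)}2\sum_j\delta_j .
$$
The absolute value of this expression is at most $1+|\sum_j\delta_j|/s$, uniformly in $x$. By Khintchine's inequality, $\|\sum_j\delta_j\partial_jf\|_p\le1+\sqrt p/\log n$. For fixed $p<\infty$, the constant in~\eqref{eq:pisier} is therefore at least $(\frac12-o(1))\log n$. \qed

\end{document}
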